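\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Optimal Bound\\ for the Planar Two-Center Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planar two-center problem asks how to cover $n$ points by two congruent disks of minimum radius. Cho, Oh, Wang and Xue solved it in optimal $O(n\log n)$ time, by showing that any radius can be tested in linear time after $O(n\log n)$ preprocessing. We give a much shorter proof of their theorem. Let $o$ be the center of the minimum enclosing disk of the input. If both disks can be made to contain $o$, we are in a previously solved case. Otherwise, one disk can be taken to be the disk nearest to $o$ that covers one of eight explicit subsets of the input. This follows from Helly's theorem and one inequality.
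\end{abstract}

\section{Introduction}

In the \emph{planar two-center} problem, we are given a set $S$ of $n$ points and must cover it by two disks of the same radius, as small as possible. The corresponding problem for one disk takes linear time~\cite{Megiddo}, whereas two disks require $\Omega(n\log n)$ time in the algebraic decision tree model~\cite{Eppstein}. Sharir~\cite{Sharir} found the first near-linear algorithm, with running time $O(n\log^9 n)$. Eppstein~\cite{Eppstein} reduced this to $O(n\log^2 n)$ expected time. After further work of Chan~\cite{Chan}, Wang~\cite{Wang} reached that bound deterministically.

Choi and Ahn~\cite{ChoiAhn} obtained $O(n\log n)$ time for the \emph{anchored} problem, in which both disks must contain a given point. This covers the case of substantially overlapping disks. The remaining case was settled by Cho, Oh, Wang and Xue~\cite{COWX}. They run the anchored algorithm at every point of a constant-size grid and at the midpoint of a farthest pair. They then run a three-pass greedy procedure in each of a hundred directions. The procedure relies on Wang's dynamic circular hulls and on a structure theory for ``$r$-coverages'', and its correctness rests on a delicate analysis of where the disks touch the input.

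\paragraph{Our result.}
We give a new proof of the main theorem of~\cite{COWX} and of its corollary. All algorithms are deterministic and run on the real RAM.

\begin{theorem}[\cite{COWX}]\label{thm:main}
A set $S$ of $n$ points in the plane can be preprocessed in $O(n\log n)$ time so that the following takes $O(n)$ time for any $r\ge0$: find two disks of radius $r$ that cover $S$, or report that there are none.
\end{theorem}

\begin{corollary}[\cite{COWX}]\label{cor:main}
An optimal solution to the planar two-center problem can be computed in $O(n\log n)$ time.
\end{corollary}

We use a single anchor, the center $o$ of the minimum enclosing disk of $S$, and we pull both disks toward it. If one of them fails to reach $o$, it is held back by two input points. These points turn out to be so far from $o$ that each is more than $2r$ away from a support point of the enclosing disk. Guessing which of the three support points lie in the other disk therefore gives a set that contains the two points and determines the first disk.

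This argument, Lemmas~\ref{lem:two} and~\ref{lem:main} below, is the entire correctness proof. It needs no grid, no set of directions, no circular hulls or $r$-coverages, and no cases according to the distance between the centers. It also gives Corollary~\ref{cor:main} by binary search, where~\cite{COWX} invokes Eppstein's parametric search.

Like~\cite{COWX}, we first take the earlier anchored algorithm as given. We then show that the part of it needed for Theorem~\ref{thm:main} has an elementary proof. Thus Theorem~\ref{thm:main} ultimately depends on no previous two-center result. Corollary~\ref{cor:main} does still use~\cite{ChoiAhn}.

\paragraph{Other related work.}
The overall plan comes from~\cite{COWX}: dispose of anchored solutions first, then recover a disk that is pinned by two input points in an extremal solution. So does the idea of computing an anchor from extreme points of $S$. Pinning a disk against points known to belong to it goes back to Sharir~\cite{Sharir}. Support points of the minimum enclosing disk have been used to separate clusters in sum-of-radii clustering, by Abrahamsen et al.~\cite{Abrahamsen} and by da Fonseca and Gerard~\cite{FG}. To our knowledge, the new ingredients here are the extremal rule of pulling toward $o$ and the resulting Lemma~\ref{lem:main}.

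\paragraph{Outline.}
Section~\ref{sec:pre} fixes notation and Section~\ref{sec:near} studies nearest disks. Section~\ref{sec:alg} gives the algorithm, and Section~\ref{sec:correct} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:opt} derives the corollary. Section~\ref{sec:anchored}, which a reader content to cite~\cite{ChoiAhn} can skip, treats the anchored case from scratch. Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

\paragraph{Basic notions.}
Disks are closed unless stated otherwise. The case $r=0$ is trivial, so let $r>0$. Write $D_r(p)$ for the disk of radius $r$ centered at $p$. The centers of the radius-$r$ disks that cover a finite set $X$ form the closed convex set
\[
I_r(X)=\bigcap_{p\in X}D_r(p),
\]
which is the whole plane if $X=\emptyset$. We call $X$ \emph{$r$-coverable} if $I_r(X)\ne\emptyset$. Helly's theorem says that a finite family of convex sets in the plane has a common point if every three of them do.

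\paragraph{The enclosing disk.}
Let $B$ be the minimum enclosing disk of $S$ and let $R$ be its radius. \emph{We take its center $o$ as the origin.} There is a set $W\subseteq S\cap\partial B$ of at most three \emph{support points} whose convex hull contains $o$. Both $B$ and $W$ can be found in linear time~\cite{Megiddo}. Since $o$ is a convex combination of $W$,
\begin{equation}\label{eq:support}
\text{for every vector $z$ there is $w\in W$ with }\langle w,z\rangle\le0 .
\end{equation}

\paragraph{Solutions.}
An \emph{$r$-solution} is a pair of radius-$r$ disks that covers $S$. It is \emph{anchored} if both disks contain $o$. Let $r_0$ be the smallest radius of an anchored solution.

\begin{lemma}[Choi and Ahn~\cite{ChoiAhn}]\label{lem:CA}
Given $n$ points and a further point $o$, one can compute in $O(n\log n)$ time two smallest congruent disks that cover the points and both contain $o$.
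\end{lemma}

\section{Nearest disks}\label{sec:near}

\begin{definition}
The \emph{nearest disk} $N_r(X)$ of an $r$-coverable set $X$ is the radius-$r$ disk whose center is the unique point of $I_r(X)$ nearest to $o$.
\end{definition}

\begin{lemma}\label{lem:compute}
Given $X$ sorted by $x$-coordinate, one can decide in linear time whether $X$ is $r$-coverable, and if so compute $N_r(X)$.
\end{lemma}

\begin{proof}
Assume $X\neq\emptyset$, and let $J$ be the intersection of the $x$-ranges of the disks $D_r(p)$, $p\in X$. Over $J$, the set $I_r(X)$ is the region above all their lower semicircles and below all their upper semicircles. The lower semicircles are translates of one convex function. Hence the difference of any two is monotone, in a direction given by the $x$-order of their centers. They therefore behave like lines sorted by slope, and the usual stack scan finds their upper envelope in linear time. The upper semicircles are symmetric. The breakpoints of the two envelopes cut $J$ into $O(|X|)$ intervals. Over each interval $I_r(X)$ is defined by two arcs, so its point nearest to $o$, if any, is found in constant time.
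\end{proof}

The next lemma says that a nearest disk is determined by two points which, on average, are far from $o$.

\begin{lemma}\label{lem:two}
Suppose that $N_r(X)$ has center $c\ne o$. Then there are $u,v\in X$, possibly equal, such that $N_r(\{u,v\})=N_r(X)$ and
\[
|u|^2+|v|^2\ \ge\ 2|c|^2+2r^2 .
\]
\end{lemma}

\begin{proof}
Let $T=\{p\in X:|p-c|=r\}$. The convex sets $I_r(T)$ and $I_r(X)$ agree near $c$, so $c$ is also the point of $I_r(T)$ nearest to $o$. In other words, the open disk $U=\{z:|z|<|c|\}$ and the disks $D_r(p)$, $p\in T$, have no common point. By Helly's theorem, the same holds for some subfamily of at most three of these sets. That subfamily includes $U$, because all the other sets contain $c$. Hence there are $u,v\in T$ such that $c$ is the point of $I_r(\{u,v\})$ nearest to $o$.

The point $\bar c=u+v-c$ is at distance $r$ from both $u$ and $v$, so it also lies in the convex set $I_r(\{u,v\})$. As $c$ is the nearest point of this set, $\langle c,\bar c-c\rangle\ge0$. Expanding $u=c+(u-c)$ and $v=c+(v-c)$ gives
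\[
|u|^2+|v|^2=2|c|^2+2r^2+2\langle c,\bar c-c\rangle\ \ge\ 2|c|^2+2r^2. \qedhere
\]
\end{proof}

\section{The algorithm}\label{sec:alg}

\paragraph{Preprocessing.}
Compute $o$ and $W$. Compute $r_0$ and an anchored $r_0$-solution by Lemma~\ref{lem:CA}. Sort $S$ by $x$-coordinate.

\paragraph{Decision procedure.}
For $A\subseteq W$, define
\[
L_r(A)=\{p\in S:\ |p-w|>2r\text{ for some }w\in A\}.
\]
Given $r$, do the following.
\begin{enumerate}
\item If $r\ge r_0$, return the anchored solution, enlarged to radius $r$.
\item For each $A\subseteq W$ such that $L_r(A)$ is $r$-coverable, let $D=N_r(L_r(A))$. If $S\setminus D$ is $r$-coverable, return $D$ and $N_r(S\setminus D)$.
\item Return NO.
\end{enumerate}

\paragraph{Time analysis.}
The preprocessing takes $O(n\log n)$ time. There are at most eight sets $A$. Each costs two passes over the sorted list and two calls to Lemma~\ref{lem:compute}, so a query takes $O(n)$ time.

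\section{Correctness}\label{sec:correct}

Any pair that the algorithm returns is an $r$-solution, and Step~1 succeeds whenever an anchored $r$-solution exists. The following lemma shows that Step~2 succeeds in all other feasible cases, and so completes the proof of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:main}
Suppose that $S$ has an $r$-solution but no anchored one. Then there are an $r$-solution $\{D,D'\}$ and a set $A\subseteq W$ such that $D=N_r(L_r(A))$ and $o\notin D$.
\end{lemma}

\begin{proof}
The pairs of centers $(c,c')$ of $r$-solutions form a nonempty closed set. Choose a solution $\{D,D'\}$ that minimizes $|c|^2+|c'|^2$. It is not anchored, so we may assume $o\notin D$, that is, $|c|>r$. By minimality, $D=N_r(S\setminus D')$. Lemma~\ref{lem:two} gives $u,v\in S\setminus D'$ with
\[
N_r(\{u,v\})=D\qquad\text{and}\qquad |u|^2+|v|^2>4r^2 .
\]
Put $A=W\cap D'$. We claim that
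\begin{equation}\label{eq:sandwich}
\{u,v\}\ \subseteq\ L_r(A)\ \subseteq\ S\setminus D'.
\end{equation}
The second inclusion holds because $A\subseteq D'$ and $D'$ has diameter $2r$. For the first, use~\eqref{eq:support} to choose $w\in W$ with $\langle w,v\rangle\le0$. Since $|w|=R\ge|u|$,
\[
|v-w|^2\ \ge\ |v|^2+|w|^2\ \ge\ |v|^2+|u|^2\ >\ 4r^2 .
\]
As $v\in D$, this forces $w\notin D$. Hence $w\in A$ and $v\in L_r(A)$. The same argument applies to $u$.

By~\eqref{eq:sandwich}, $I_r(S\setminus D')\subseteq I_r(L_r(A))\subseteq I_r(\{u,v\})$. The point $c$ lies in the first set and is the point of the last set nearest to $o$. So it is also the nearest point of the middle set.
\end{proof}

\section{Finding the optimal radius}\label{sec:opt}

As $r$ varies, the disk tried in Step~2 moves along a farthest-point Voronoi diagram, so binary search can locate the optimum. Searching over radii taken from such a diagram is a familiar device; see~\cite{Eppstein,Wang}.

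\begin{proof}[Proof of Corollary~\ref{cor:main}]
Assume $n\ge3$, so that the optimal radius $r^*$ is positive. We keep an interval $(\alpha,\beta]$ containing $r^*$, initially $(0,r_0]$. To \emph{narrow} it by a list of $O(n)$ values is to shrink it until none of them lies in $(\alpha,\beta)$. Sorting and binary search with Theorem~\ref{thm:main} do this in $O(n\log n)$ time.

For each $A\subseteq W$ we narrow three times. We either discard $A$ or find a set $Z_A$ that equals $S\cap N_r(L_r(A))$ for all $r\in(\alpha,\beta)$. We discard $A$ only when, throughout $(\alpha,\beta)$, this disk is undefined or centered at $o$.

First, narrow by the values $|p-w|/2$ for $p\in S$ and $w\in A$. Now $L=L_r(A)$ is the same for all $r\in(\alpha,\beta)$. Discard $A$ if $L$ is empty.

Second, let $f(z)=\max_{p\in L}|p-z|$. Build the farthest-point Voronoi diagram of $L$ in $O(n\log n)$ time~\cite{ShamosHoey}. For each $u\in L$, add the part of the segment $ou$ that lies in the cell of $u$. The result is a plane graph $G$ of size $O(n)$. Narrow by $\min f$, by $f(o)$, and by the values of $f$ at the vertices of $G$. Discard $A$ unless $(\alpha,\beta)$ lies between $\min f$ and $f(o)$.

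For $r\in(\alpha,\beta)$, the center $c(r)$ of $N_r(L)$ now satisfies $f(c(r))=r$, so it is not a vertex of $G$. It does lie on $G$. Indeed, either two points of $L$ are at distance $r$ from it, or just one point $u$ is. In the latter case $c(r)$ is the point of $D_r(u)$ nearest to $o$, and so lies on $ou$. Moreover, $c(r)$ is continuous in $r$, because $|c(r)|$ is a convex, hence continuous, function of $r$ and the nearest point is unique. Thus $c(r)$ stays on one edge $e$ of $G$, which we find by computing $c(r)$ for a single $r$.

Third, let $u\in L$ be a point whose cell contains $e$. A point $p\in S$ lies in $N_r(L)$ exactly when $|p-c(r)|\le|u-c(r)|$. This is an affine condition on $c(r)$, so along $e$ it switches at no more than one point $z_p$. After we narrow by the values $|u-z_p|$, the set $Z_A=S\cap N_r(L)$ is constant on $(\alpha,\beta)$.

For each remaining $A$, let $r_A\ge r^*$ be the larger of the minimum enclosing radii of $Z_A$ and $S\setminus Z_A$. If $r^*<\beta$, then $r^*<r_0$, and Lemma~\ref{lem:main} at radius $r^*$ gives a remaining $A$ with $r_A=r^*$. Hence $r^*$ is the least of $\beta$ and the values $r_A$. One more query produces the disks.
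\end{proof}

\section{The anchored case from scratch}\label{sec:anchored}

The proof of Theorem~\ref{thm:main} used Lemma~\ref{lem:CA} only in Step~1. The following statement can replace it there.

\begin{proposition}\label{prop:anchored}
After $O(n\log n)$ preprocessing, one can find an anchored $r$-solution, or report that there is none, in $O(n)$ time for any given $r$.
\end{proposition}

Cutting $S$ along two rays from the anchor and walking through pairs of prefixes is the approach of~\cite{Sharir,Eppstein,Chan}. Wang~\cite{Wang} made the walk take linear time by maintaining circular hulls under insertions and deletions. We keep a Graham-type scan similar to his, but replace the dynamic structure by a merge and Helly's theorem.

If $r\ge R$, two disks centered at $o$ suffice. If $2r<R$, no disk contains both $o$ and a support point. So assume $R/2\le r<R$.

\subsection{Reduction to prefixes}

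\begin{lemma}\label{lem:prefix}
The disks of an anchored $r$-solution can be named $D,D'$ so that, for some $b\in W$, we have $b\in D'$ and $a:=-b\in D$. Moreover, order the points on either side of the line $ab$ by their angle at $o$, from $a$ to $b$. Then no point of $D'\setminus D$ strictly precedes a point of $D\setminus D'$.
\end{lemma}

\begin{proof}
The disk $D_r(c)$ contains $z\in\partial B$ exactly when $\langle z,c\rangle\ge(R^2+|c|^2-r^2)/2$, and this threshold is positive. So no such disk contains a subset of $\partial B$ whose convex hull contains $o$. Since $|W|\le3$, one of the disks, say $D$, contains all of $W$ except one point $b\in D'$, and $-b$ is a nonnegative combination of $W\setminus\{b\}$. By the triangle inequality the coefficients sum to at least $1$. Hence $a=-b$ meets the threshold for $D$.

As $|a-b|>2r$, we have $a\notin D'$ and $b\notin D$. The bisector of the two centers strictly separates $D\setminus D'$ from $D'\setminus D$. Suppose that $p\in D'\setminus D$ strictly precedes $p'\in D\setminus D'$. By symmetry, assume that $o$ is on the bisector or on the side of $D$. The ray $op'$ meets the segment $pb$ in a point $z\in D'$ that is strictly on the side of $D'$. If $p'$ is on the segment $oz$, then $p'\in D'$. If it is beyond $z$, then it is on the side of $D'$. Both contradict $p'\in D\setminus D'$.
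\end{proof}

We try each $b\in W$, and rotate so that $a=(-R,0)$. Since both disks contain $o$, we may delete the points on the $x$-axis and keep only the farthest point on each ray from $o$. Let $P=(p_1,p_2,\dots)$ list the remaining points above the axis, and $Q=(q_1,q_2,\dots)$ those below it, each in angular order from $a$ to $b$. These lists are built during preprocessing. Write $P_i$ and $Q_j$ for their prefixes, and put $p_0=a$.

Call a radius-$r$ disk \emph{admissible} if it contains $o$ and $a$. Call a set \emph{good} if an admissible disk covers it. By Lemma~\ref{lem:prefix}, we seek $i,j$ such that $P_i\cup Q_j$ is good and the other points are good in the mirror sense, with $b$ in place of $a$.

We will show that, after $O(n)$ work, each such test takes constant time. This suffices. The largest $j$ for which $P_i\cup Q_j$ is good is nonincreasing in $i$, so $O(n)$ tests find it for every $i$. For each of these pairs we apply the mirror test. On success, the minimum enclosing disks of the two parts, with $o$ added to each, give the solution.

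\subsection{Testing pairs of prefixes}

Let $E$ be admissible. For $x\ne o$, let $x^*$ be the last point of $E$ on the ray $ox$. As the ray turns, $x^*$ travels around $\partial E$ in the same sense, pausing at $o$ if $o\in\partial E$. For $y,z\in\partial E$, let $[y,z]$ be the clockwise arc from $y$ to $z$. An arc is \emph{short} if it is less than a semicircle. We use two facts.

\begin{itemize}
\item[(F1)] If $F\ne E$ is admissible, then $F\cap\partial E$ is a short arc. So if $F$ contains the endpoints of an arc of at most a semicircle, it contains that arc. Also, since $o\in F$, the condition $x\in F\setminus E$ implies $x^*\in F$, and the conditions $x\in E$ and $x^*\in F$ imply $x\in F$.
\item[(F2)] If $x$ precedes $y$ in $P$, with $x\in\partial E$ and $y$ not in the interior of $E$, then $[x,y^*]$ is short.
\end{itemize}

To see (F2), note that $x$ and $y^*$ lie in the upper half of $B$, so they subtend an acute angle at $a$. The cap of $E$ bounded by $[x,y^*]$ lies in the wedge $xoy$, so $a$ is in the other cap. If $[x,y^*]$ were not short, the angle at $a$ would be at least $\pi/2$.

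Call an index $k\ge1$ \emph{idle} if every admissible disk covering $P_{k-1}$ contains $p_k$. A \emph{record} for $k$ is an admissible disk $E_k\supseteq P_k$ together with an index $s(k)<k$, such that $p_{s(k)},p_k\in\partial E_k$ and $[p_{s(k)},p_k]$ is at most a semicircle.

\begin{lemma}\label{lem:scan}
In $O(n)$ time one can find the largest $M$ for which $P_M$ is good and, for each $1\le k\le M$, either find a record or establish that $k$ is idle.
\end{lemma}

\begin{proof}
Process $k=1,2,\dots$ and write $p=p_k$. Let $h$ be the last index that has received a record, or $0$ if there is none. We decrease $h$ while preserving this invariant: every admissible disk covering $P_h\cup\{p\}$ covers $P_k$.

While $h>0$ and $p\notin E_h$, consider the arc $[p_{s(h)},p^*]$ of $E_h$. If it is short, then by (F1) an admissible disk containing $p_{s(h)}$ and $p$ contains every $p_i$ with $s(h)<i\le h$, so we set $h\leftarrow s(h)$. If it is not short, we stop with $M=k-1$. Indeed, an admissible disk covering $P_k$ would contain $[p_{s(h)},p_h]$ and, by (F2), also $[p_h,p^*]$, contrary to (F1).

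Next we find an admissible disk $E\supseteq P_h\cup\{p\}$ with $p_h\in\partial E$. If $h>0$, take $E=E_h$. If $h=0$ and $\{p\}$ is not good, stop with $M=k-1$. Otherwise $I_r(\{o,p\})$ meets $D_r(a)$ but is not contained in it. This is because the two radius-$r$ disks through $o$ and $p$ intersect inside the disk with diameter $op$, which misses $a$. So a suitable center exists on $\partial D_r(a)$.

Rotate $E$ about $p_h$, in the sense that loses the semicircle clockwise from $p_h$, for as long as it covers $P_h\cup\{p,o,a\}$. At the end, some point $z\ne p_h$ of this set lies on $\partial E$, with $[p_h,z]$ at most a semicircle. By (F2), $z\notin P_h$. Hence $z\in\{p,o,a\}$, and the final position is found in constant time. If $z=p$, the invariant shows that $E_k=E$ and $s(k)=h$ form a record. Otherwise $p^*\in[p_h,z]$, and (F1) shows that $k$ is idle.

The indices $h,s(h),s(s(h)),\dots$ form a stack, and each iteration of the while loop pops one of them. An idle point lies in the top disk and causes no pop. So each index is popped at most once.
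\end{proof}

Suppose that $k$ has a record. Call $q\in Q$ \emph{early} for $k$ if the arc $[q^*,p_{s(k)}]$ of $E_k$ is short, and \emph{late} otherwise. This arc grows as $q$ advances in $Q$, so all points after a late point are late.

\begin{lemma}\label{lem:merge}
If $q$ is early for $k$, then $P_k\cup\{q\}$ is good exactly when $\{p_{s(k)},p_k,q\}$ is. If $q$ is late for $k$, then $P_k\cup\{q\}$ is good exactly when $P_{k-1}\cup\{q\}$ is.
\end{lemma}

\begin{proof}
If $q\in E_k$, all these sets are good. Otherwise, let $F$ be an admissible disk containing $p_{s(k)}$ and $q$, and hence $q^*$. We apply (F1). If $q$ is early and $p_k\in F$, then $F$ contains $[q^*,p_{s(k)}]$ and $[p_{s(k)},p_k]$. These arcs contain $x^*$ for every $x\in P_k$, so $P_k\subseteq F$. If $q$ is late, then $F$ contains $[p_{s(k)},q^*]$, and $p_k$ lies on this arc.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anchored}]
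Let $\mu(j)$ be the largest $i\le M$ such that $P_i\cup\{q_t\}$ is good for all $t\le j$, or $-1$ if there is none. We compute these values by a merge, starting from $i=k=\mu(0)=M$ and $j=1$. Throughout, $\mu(j)\le i\le\mu(j-1)$, and for every $t\ge j$ the set $P_i\cup\{q_t\}$ is good exactly when $P_k\cup\{q_t\}$ is.
\begin{itemize}
\item If $k>0$, and $k$ was found idle or $q_j$ is late for $k$, decrease $k$ by one.
\item Otherwise, Lemma~\ref{lem:merge} decides in constant time whether $P_k\cup\{q_j\}$ is good (for $k=0$ the test is direct). If it is, set $\mu(j)=i$ and increase $j$. If it is not, decrease $k$ by one and set $i=k$.
\end{itemize}
If $k$ reaches $-1$, all remaining values are $-1$. Every step changes $k$ or $j$, so the merge takes $O(n)$ time. Define and compute $\nu(i)$ in the same way, with $P$ and $Q$ exchanged.

By Helly's theorem, $P_i\cup Q_j$ is good exactly when every three points of $P_i\cup Q_j\cup\{o,a\}$ are $r$-coverable. Any three points include at most one from $Q_j$ or at most one from $P_i$. Therefore $P_i\cup Q_j$ is good exactly when $i\le\mu(j)$ and $j\le\nu(i)$. This is the required constant-time test.
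\end{proof}

\section{Conclusion and open questions}\label{sec:end}

The general two-center problem reduces to the anchored problem at a single point, the center of the minimum enclosing disk, by the short argument of Lemmas~\ref{lem:two} and~\ref{lem:main}.

Two questions remain. First, Corollary~\ref{cor:main} still uses parametric search inside Lemma~\ref{lem:CA}. Can Proposition~\ref{prop:anchored} be turned into an elementary $O(n\log n)$ optimization algorithm? Second, Lemma~\ref{lem:two} depends on a nearest disk being determined by only two points, whereas a nearest ball in space may need three. It would be interesting to find a substitute for Lemma~\ref{lem:main} in higher dimensions.

\end{document}
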